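# A short proof of the growth–oscillation theorem for complex linear differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chyzhykov, Gröhn, Heittokangas and Rättyä proved that the growth of the coefficients of a complex linear differential equation, the growth of its solutions and the frequency of their zeros determine one another, on general scales and in any disc or the plane. We give a short, self-contained proof from textbook function theory. It uses neither the second main theorem nor their integrated estimate for logarithmic derivatives, and it shows that one of their hypotheses is unnecessary.

## 1. Introduction

Let $0<R\le\infty$, let $k\ge2$, and consider

$$
f^{(k)}+A_{k-2}f^{(k-2)}+\dots+A_1f'+A_0f=0 \tag{1}
$$

with coefficients analytic in $D(0,R)=\{|z|<R\}$. We write $dm$ for area measure and $\langle u\rangle_r$ for the mean of $u$ on $|z|=r$. As usual, $T(r,f)=\langle\log^+|f|\rangle_r$, and $N(r,1/f)$ is the integrated counting function of the zeros of $f$. If $f(0)=0$, then $N$ can be negative for small $r$, and we take its positive part.

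A *weight* is a non-negative $\omega\in L^1(0,R)$. We put $\widehat\omega(r)=\int_r^R\omega(t)\,dt$.

**Theorem.** *Let $\Psi:[0,\infty)\to[0,\infty)$ be non-decreasing, let $s:[0,R)\to[0,R)$ be increasing with $s(r)>r$, and let $\omega$ be a weight. Suppose that, for some constant $K$ and all $x$ and $r$,*

$$
\Psi(x^2)\le K\Psi(x),\qquad \widehat\omega(r)\le K\widehat\omega(s(r)),
$$

*and that*

$$
\int_0^R\Psi\Big(s(r)\log\frac{e\,s(r)}{s(r)-r}\Big)\,\omega(r)\,dr<\infty. \tag{2}
$$

*Then the following are equivalent:*

(i) $\displaystyle\int_0^R\Psi\Big(\int_{D(0,r)}|A_j|^{\frac1{k-j}}\,dm\Big)\,\omega(r)\,dr<\infty$ *for $j=0,\dots,k-2$;*

(ii) $\displaystyle\int_0^R\Psi\big(T(r,f)\big)\,\omega(r)\,dr<\infty$ *for all solutions $f$ of* (1);

(iii) $\displaystyle\int_0^R\Psi\big(N(r,1/f)\big)\,\omega(r)\,dr<\infty$ *for all non-trivial solutions $f$ of* (1).

### Previous work

Under the additional hypothesis

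$$
\Psi(\log x)=o(\Psi(x)),\qquad x\to\infty, \tag{3}
$$

this is the main theorem of Chyzhykov, Gröhn, Heittokangas and Rättyä [1, Theorem 1]. Earlier results for particular growth scales are in [2], [6] and [9, Chapter 7].

The proof in [1] is the only one I know of. It obtains (i)⇒(ii) by quoting a growth estimate of Heittokangas, Korhonen and Rättyä [5]. For (iii)⇒(i) it combines:

- the second main theorem, whose error term is absorbed using (3);
- the Gol'dberg–Grinshtein estimate;
- Kim's representation [7] of the coefficients by quotients of solutions;
- a Frank–Hennekemper induction for equations with meromorphic coefficients;
- a three-parameter area estimate for $f'/f$ [1, Theorem 5], proved by a long case analysis of singular integrals.

### What is new

The proof below replaces these five ingredients by two steps.

1. Averaging Jensen's formula over the solutions shows that their zeros control the Cartan characteristic of a fundamental system (Proposition B).
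2. This characteristic controls the coefficients on *every* circle (Proposition C). We divide the fundamental system by an outer function to make it bounded. Since the $A_j$ are analytic, we can then estimate them at each point by averaging over a small disc. The only singular integral in this step is $\int dm/|z|$.

We also give a short proof of the growth estimate needed for (i)⇒(ii), so nothing is quoted from [1] or [5].

The argument proves somewhat more than [1]. Hypothesis (3) is removed, and a single generic solution suffices in (iii). Section 4 deduces the other three theorems on differential equations in [1] from the same estimates. We bypass [1, Theorem 5] and do not reprove it.

The individual tools are classical. Lemma 1 is an integrated form of a lemma of Landau [12, §3.9], and the factorization (6) is due to Frobenius (see [10]). Averaging counting functions goes back to Cartan, Ahlfors and Shimizu; see [8] for a recent use of generic solutions. Related local estimates for logarithmic derivatives and coefficients are used for another purpose in [4].

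### Standard facts used

We use Jensen's formula, Cauchy's estimates, Gronwall's inequality, basic properties of subharmonic functions, and the following two facts.

- **Borel–Carathéodory.** If $\sum_{n\ge1}c_nz^n$ has real part at most $t$ in $|z|<\rho$, then $|c_n|\le2t\rho^{-n}$.
- **Hardy–Littlewood** [3, Theorem 1.9]. If $g$ is analytic on $|z|\le t$ and $p>0$, then
$$
\frac1{2\pi}\int_0^{2\pi}\max_{0\le x\le t}|g(xe^{i\theta})|^p\,d\theta\le C_p\langle|g|^p\rangle_t .
$$

## 2. Three estimates

In this section $C$ denotes constants depending only on $k$. Put

$$
M(r)=\sum_{j=0}^{k-2}\big\langle|A_j|^{\frac1{k-j}}\big\rangle_r,\qquad J(r)=\int_0^rM(t)\,dt .
$$

Let $F=(f_1,\dots,f_k)$ be the fundamental system of (1) whose Wronskian matrix at $0$ is the identity. Let $W_n=W(f_1,\dots,f_n)$ be the Wronskian of its first $n$ members, and let $W_0=1$. Then $W_n(0)=1$ for all $n$. Since (1) has no term in $f^{(k-1)}$, we have $W_k\equiv1$.

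In particular $F$ has no zeros, so $\log\|F\|$ is continuous and subharmonic, where $\|\cdot\|$ is the Euclidean norm. The Cartan characteristic

$$
U(r)=\langle\log\|F\|\rangle_r
$$

is therefore non-decreasing, and $U(0)=0$.

### The coefficients control the solutions

The first estimate is a variant of [5, Corollary 5.3]. For $k=2$, bounds of this kind go back to Pommerenke [11].

**Proposition A.** *For every solution $f$ there is a constant $C_f$ such that*

$$
T(r,f)\le C_f+k\log(1+r)+CJ(r),\qquad 0\le r<R.
$$

*Proof.* Fix $r$ and $\theta$. For $0\le t\le r$ put

$$
b(t)=\frac1{1+r}+\max_j\max_{0\le x\le t}|A_j(xe^{i\theta})|^{\frac1{k-j}},
\qquad
y(t)=\max_{0\le j<k}\frac{|f^{(j)}(te^{i\theta})|}{b(t)^j}.
$$

Then $|f^{(j+1)}(te^{i\theta})|\le k\,b(t)^{j+1}y(t)$ for $0\le j<k$. This holds by definition if $j<k-1$, and by (1) if $j=k-1$. Since $b$ is non-decreasing, integration gives

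$$
|f^{(j)}(te^{i\theta})|\le c+k\,b(t)^j\int_0^tb(x)y(x)\,dx,\qquad c=\max_{j<k}|f^{(j)}(0)|.
$$

Hence $y(t)\le c(1+r)^k+k\int_0^tby$. By Gronwall's inequality,

$$
|f(re^{i\theta})|\le y(r)\le c(1+r)^k\exp\Big(k\int_0^rb(t)\,dt\Big).
$$

Take $\log^+$ and average over $\theta$. By the Hardy–Littlewood inequality, the mean of $b(t)$ is at most $(1+r)^{-1}+CM(t)$. ∎

### The zeros control $U$

Let $\sigma$ be normalized surface measure on the unit sphere of $\mathbb C^k$. For $a$ on this sphere, put $f_a=a_1f_1+\dots+a_kf_k$ and

$$
d_a(r)=\Big\langle\log\frac{\|F\|}{|f_a|}\Big\rangle_r\ \ge0 .
$$

**Proposition B.** *For $0\le r<R$,*

$$
U(r)\le N(r,1/f_a)+d_a(r)\quad\text{if }a_1\ne0,
\qquad\text{and}\qquad
\int d_a(r)\,d\sigma(a)\le C .
$$

*Proof.* Since $0<|f_a(0)|=|a_1|\le1$, Jensen's formula gives

$$
N(r,1/f_a)\ge\langle\log|f_a|\rangle_r=U(r)-d_a(r).
$$

By unitary invariance of $\sigma$, for every $z$,

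$$
\int\log\frac{\|F(z)\|}{|f_a(z)|}\,d\sigma(a)=\int\log\frac1{|a_1|}\,d\sigma(a)<\infty .
$$

Average this identity over $|z|=r$. ∎

### $U$ controls the coefficients

We write $(\log B)^{(\ell)}$ for the meromorphic function $(B'/B)^{(\ell-1)}$.

**Lemma 1.** *Let $B$ be analytic on $|z-z_0|\le6\delta$, with $|B|\le H$ there and $B(z_0)\ne0$. Then, for $1\le\ell\le k$,*

$$
\frac1{\pi\delta^2}\int_{D(z_0,\delta)}\big|(\log B)^{(\ell)}\big|^{1/\ell}\,dm\le\frac C\delta\log\frac{eH}{|B(z_0)|}.
$$

*Proof.* By scaling, assume $z_0=0$, $\delta=1$ and $B(0)=1$. Put $t=\log(eH)\ge1$. Let $w_1,\dots,w_\nu$ be the zeros of $B$ in $|z|\le2$, with multiplicity, and write

$$
B(z)=q(z)\prod_{i=1}^\nu(1-z/w_i).
$$

On $|z|=6$ each linear factor has modulus at least $2$. So $|q|\le2^{-\nu}e^t$ on $|z|\le6$. As $q(0)=1$, it follows that $\nu\le t/\log2$.

In $|z|<2$, the branch of $\log q$ vanishing at $0$ is analytic and has real part at most $t$. By Borel–Carathéodory, $|(\log q)^{(\ell)}|\le Ct$ on $|z|\le1$. Since $x\mapsto x^{1/\ell}$ is subadditive, we have there

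$$
\big|(\log B)^{(\ell)}(z)\big|^{1/\ell}
\le\Big(Ct+\sum_{i=1}^\nu\frac{(\ell-1)!}{|z-w_i|^\ell}\Big)^{1/\ell}
\le Ct+C\sum_{i=1}^\nu\frac1{|z-w_i|}.
$$

The unit disc lies in $D(w_i,3)$, so the integral of $1/|z-w_i|$ over it is at most $6\pi$. The integral of the right side is thus at most $C(t+\nu)\le Ct$. ∎

**Proposition C.** *For $0\le r<\rho<R$,*

$$
M(r)\le\frac C{\rho-r}\Big(1+U(\rho)+\log^+\frac1{\rho-r}\Big). \tag{4}
$$

*Consequently,*

$$
J(r)\le C\log\frac\rho{\rho-r}\,\Big(1+U(\rho)+\log^+\frac1{\rho-r}\Big). \tag{5}
$$

*Proof.* **Step 1: factor the equation.** Let $\partial=d/dz$, and let $u_n$ be the logarithmic derivative of $W_n/W_{n-1}$. The operator

$$
P_nf=W(f_1,\dots,f_n,f)/W_n
$$

is the unique monic operator of order $n$ annihilating $f_1,\dots,f_n$. Since $P_{n-1}f_n=W_n/W_{n-1}$, the operator $(\partial-u_n)P_{n-1}$ also annihilates these functions, so it equals $P_n$. Therefore

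$$
\partial^k+A_{k-2}\partial^{k-2}+\dots+A_0=P_k=(\partial-u_k)\cdots(\partial-u_1). \tag{6}
$$

Expand the right side by the product rule. Each $A_j$ becomes a sum of at most $C$ terms

$$
\pm\,u_{n_1}^{(\ell_1-1)}\cdots u_{n_p}^{(\ell_p-1)},\qquad \ell_i\ge1,\quad \ell_1+\dots+\ell_p=k-j. \tag{7}
$$

For example, $A_0=u_1u_2-u_1'$ when $k=2$.

**Step 2: pass to bounded functions.** Let $g$ be analytic in $D(0,\rho)$, with real part equal to the Poisson integral of $\log\|F\|$ over $|z|=\rho$. Then $\|e^{-g}F\|\le1$ by subharmonicity, and $\operatorname{Re}g(0)=U(\rho)$. Put $B_0=1$ and

$$
B_n=W(e^{-g}f_1,\dots,e^{-g}f_n)=e^{-ng}W_n,\qquad 1\le n\le k.
$$

Let $\delta=(\rho-r)/7$. Cauchy's estimates, applied to the entries of this determinant, give

$$
|B_n|\le H:=C(1+1/\delta)^{k^2}\qquad\text{on }|z|\le\rho-\delta=r+6\delta .
$$

Since $\log|B_n|$ is subharmonic, we also have

$$
\langle\log|B_n|\rangle_r\ge\log|B_n(0)|=-nU(\rho). \tag{8}
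$$

Because $W_k\equiv1$, we have $B_k=e^{-kg}$. Thus $g'=-\frac1k(\log B_k)'$, and

$$
u_n=(\log B_n)'-(\log B_{n-1})'-\tfrac1k(\log B_k)'.
$$

Hence $|u_n^{(\ell-1)}|\le3\Phi^\ell$ for $1\le n,\ell\le k$, where

$$
\Phi=\sum_{n=1}^k\sum_{\ell=1}^k\big|(\log B_n)^{(\ell)}\big|^{1/\ell}.
$$

By (7), $|A_j|^{1/(k-j)}\le C\Phi$.

**Step 3: average.** Let $|z_0|=r$, omitting the finitely many points where some $B_n$ vanishes. The function $|A_j|^{1/(k-j)}$ is subharmonic, so Lemma 1 gives

$$
|A_j(z_0)|^{\frac1{k-j}}\le\frac C{\pi\delta^2}\int_{D(z_0,\delta)}\Phi\,dm
\le\frac C\delta\sum_{n=1}^k\log\frac{eH}{|B_n(z_0)|}.
$$

Averaging over $|z_0|=r$ and using (8) proves (4). For fixed $\rho$, the bracket in (4) is non-decreasing in $r$, so integration gives (5). ∎

## 3. Proof of the Theorem

Let $X$ be the class of measurable functions $u:[0,R)\to[0,\infty)$ with $\int_0^R\Psi(u)\,\omega\,dr<\infty$. It contains the non-negative constants, and every non-negative measurable minorant of one of its members.

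**Lemma 2.**

(a) *$X$ is closed under sums and products.*

(b) *If $u\ge0$ and $\int_0^Ru\,\omega\,dr<\infty$, then $u\in X$.*

(c) *If $u\in X$ is non-decreasing, then $u\circ s\in X$.*

*Proof.* (a) Both $u+v$ and $uv$ are at most $\max(u,v,2)^2$. The value of $\Psi$ at this number is at most $K(\Psi(u)+\Psi(v)+\Psi(2))$.

(b) If $2^{2^n}\le x<2^{2^{n+1}}$, then $\Psi(x)\le K^{n+1}\Psi(2)$. Hence $\Psi(x)=O(1+x)$.

(c) Put $v=\Psi\circ u$ and fix $y\ge0$. If $v(s(r))>y$, then $v>y$ on $[s(r),R)$, and so

$$
\widehat\omega(r)\le K\widehat\omega(s(r))\le K\int_{\{v>y\}}\omega .
$$

Taking the supremum over these $r$ gives $\int_{\{v\circ s>y\}}\omega\le K\int_{\{v>y\}}\omega$. Integrating in $y$ gives $\int(v\circ s)\,\omega\le K\int v\,\omega$. ∎

Put $L(r)=\log\dfrac{e\,s(r)}{s(r)-r}\ge1$. Hypothesis (2) says that $sL\in X$. Since $s(r)\ge s(0)>0$,

$$
r\le s(r)L(r),\qquad L(r)\le\frac{s(r)L(r)}{s(0)},\qquad
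\log^+\frac1{s(r)-r}\le L(r)+\log^+\frac1{s(0)} .
$$

The first two inequalities show that the functions $r$ and $L$ belong to $X$. The third, together with (5) for $\rho=s(r)$, gives a constant $C'$ such that

$$
J\le C'L\,(L+U\circ s). \tag{9}
$$

By Lemma 2(a), condition (i) says that $X$ contains

$$
I(r)=\sum_j\int_{D(0,r)}|A_j|^{\frac1{k-j}}\,dm=2\pi\int_0^rM(t)\,t\,dt .
$$

For any fixed $r_0\in(0,R)$ we have $I(r)\le2\pi rJ(r)$ and $J(r)\le J(r_0)+I(r)/r_0$. So (i) is equivalent to $J\in X$.

**(i)⇒(ii).** This follows from Proposition A and Lemma 2(a), since $\log(1+r)\le r$.

**(ii)⇒(iii).** By Jensen's formula, $N(r,1/f)\le T(r,f)+O(1)$.

**(iii)⇒(i).** By Proposition B and Tonelli's theorem,

$$
\int\!\!\int_0^Rd_a(r)\,\omega(r)\,dr\,d\sigma(a)\le C\,\widehat\omega(0)<\infty .
$$

By Lemma 2(b), $d_a\in X$ for almost every $a$. Fix such an $a$ with $a_1\ne0$. By (iii), $N(\cdot,1/f_a)\in X$, so $U\in X$ by Proposition B. Then $U\circ s\in X$ by Lemma 2(c), and $J\in X$ by (9). ∎

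The last step used (iii) for only one solution $f_a$, and almost every $a$ will do.

## 4. Other growth scales

This section is not needed for the Theorem. It shows that Propositions A–C also give Theorems 2–4 of [1].

For any sequence $r_n\to R$, Proposition B and Fatou's lemma give $\liminf_n d_a(r_n)<\infty$ for almost every $a$. Hence:

> $(*)$ There is a non-trivial solution $f$ such that $U(r_n)\le N(r_n,1/f)+O(1)$ along a subsequence.

**Corollary 1** ([1, Theorem 2], without (3)). *The Theorem remains true if each integral $\int_0^R\Psi(u)\,\omega\,dr$ in* (2) *and* (i)–(iii) *is replaced by $\limsup_{r\to R}\Psi(u(r))\,\widehat\omega(r)$.*

*Proof.* Define $X$ by finiteness of this upper limit. Lemma 2(a) holds as before, and (c) is immediate from $\widehat\omega(r)\le K\widehat\omega(s(r))$. Part (b) was used only to deduce $U\in X$ from (iii). This now follows from $(*)$, applied to a sequence realizing the upper limit of $\Psi(U)\widehat\omega$. ∎

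**Corollary 2** ([1, Theorem 3]). *Let $R=1$ and $s(r)=(1+r)/2$. Suppose that, for some constants $K,\alpha,\beta>1$,*

$$
\widehat\omega(r)\le K\widehat\omega(s(r)),\qquad
\widehat\omega(r)\ge\beta\,\widehat\omega\Big(1-\frac{1-r}\alpha\Big),\qquad 0\le r<1.
$$

*Then* (i)–(iii) *are equivalent for $\Psi(x)=x$.*

The area condition and the sum over zeros in [1, Theorem 3] are restatements of (i) and (iii), by Tonelli's theorem.

*Proof.* The implications (i)⇒(ii)⇒(iii)⇒$\int U\omega<\infty$ follow as before. Let $\omega_1(t)=\widehat\omega(t)/(1-t)$. Splitting $[r,1)$ at the points $1-(1-r)\alpha^{-n}$ gives

$$
\int_r^1\omega_1\le\widehat\omega(r)\log\alpha\sum_{n\ge0}\beta^{-n}\le K'\,\widehat\omega(s(r)). \tag{10}
$$

For $r=0$ this shows that $\int_0^1\omega(t)\log\frac1{1-t}\,dt<\infty$. So the non-decreasing function $v(t)=1+U(t)+\log\frac1{1-t}$ satisfies $\int v\,\omega<\infty$.

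By (4), $M(r)\le Cv(s(r))/(1-r)$. By (10) and the argument of Lemma 2(c),

$$
\int_0^1J\omega=\int_0^1M\widehat\omega\le C\int_0^1(v\circ s)\,\omega_1\le CK'\int_0^1v\,\omega<\infty .
$$

Since $I\le2\pi J$, this proves (i). ∎

Finally, let $\Psi$ and $\varphi$ be non-negative, increasing and unbounded on $[0,\infty)$ and $(0,R)$ respectively, with $\Psi(x+y)\le\Psi(x)+\Psi(y)+O(1)$. Define

$$
\operatorname{ord}u=\limsup_{r\to R}\frac{\Psi(\log^+u(r))}{\log\varphi(r)} .
$$

**Corollary 3.** *Let $s$ be increasing with $r<s(r)<R$ and $\log\varphi(s(r))\sim\log\varphi(r)$ as $r\to R$. Suppose that $\log^+r$ and $s(r)L(r)/r$ have order $0$. Then*

$$
\operatorname{ord}\frac{I(r)}r=\max_f\operatorname{ord}T(r,f)=\max_f\operatorname{ord}N(r,1/f),
$$

*where the maxima are taken over the non-trivial solutions of* (1) *and are attained.*

This gives [1, Theorem 4] without (3), and without the requirement in condition (iii) there that all solutions have finite order.

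*Proof.* The assumptions give

$$
\operatorname{ord}(u+v)=\max(\operatorname{ord}u,\operatorname{ord}v),\qquad
\operatorname{ord}(uv)\le\operatorname{ord}u+\operatorname{ord}v,
$$

as well as $\operatorname{ord}(u\circ s)\le\operatorname{ord}u$ and $\operatorname{ord}L=0$. Since $M$ is non-decreasing, $\pi J\le I/r\le2\pi J$. Jensen's formula, Proposition A and (9) show that every non-trivial solution satisfies

$$
\operatorname{ord}N(r,1/f)\le\operatorname{ord}T(r,f)\le\operatorname{ord}J\le\operatorname{ord}U .
$$

Apply $(*)$ to a sequence realizing $\operatorname{ord}U$. It yields a solution for which equality holds throughout. ∎
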